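\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfG}{\mathbf{G}}
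\newcommand{\OPS}{\mathsf{OPS}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A Short Proof of the Convergence Rate\\ for Learning Pseudo-Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Chen and Sanz-Alonso on learning pseudo-differential operators by sparse wavelet regression. We treat their estimator over their whole range of parameters and obtain the same rate, with the same logarithmic factors. The proof rests on two observations. The classical formula for a single least-squares coefficient bounds omitted-variable bias and noise together, using only scalar tail bounds. The compression pattern obeys one linear inequality, which controls the size of the regressions, the accumulated bias, and the exponent of the rate. No matrix concentration inequality, covering argument, or partition of the scales into regions is needed.
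\end{abstract}

\section{Introduction}

Suppose that an unknown pseudo-differential operator (PDO) $\mcA$ is probed with Gaussian random functions $u_i$, and that its responses are recorded with Gaussian errors $w_i$:
\begin{equation}\label{eq:model}
f_i=\mcA u_i+w_i,\qquad 1\le i\le N.
\end{equation}
Chen and Sanz-Alonso \cite{CS} construct from the pairs $(u_i,f_i)$ an estimator $\wh\mcA$ that is sparse in wavelet coordinates. Their main theorem \cite[Theorem 5.1]{CS} states that, with probability at least $1-\delta$,
\[
\|\wh\mcA-\mcA\|_{H^t\to H^{-t'}}\lesssim N^{-\frac1{2+\rho}}\sqrt{\log(N/\delta)}\,\log N
\]
for an explicit $\rho\ge0$. This paper proves that theorem directly from textbook properties of PDOs and wavelets. No result of \cite{CS} is used.

\subsection{Main Contributions and Outline}

\begin{itemize}
\item \textbf{One coefficient at a time.} In \cite{CS}, the omitted-variable bias and the variance are two random matrices, analyzed separately by means of operator-norm concentration of sample covariances, Bernstein's inequality on a net, and Gaussian maximal inequalities. We replace both analyses by Lemma \ref{lem:ols}. The error in one least-squares coefficient is an explicit ratio, and it is controlled by the Cauchy--Schwarz inequality, two $\chi^2$ variables and one Gaussian variable.

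\item \textbf{One inequality for the compression pattern.} In \cite{CS}, the pairs of scales are divided into six regions, the retained entries are counted in each, and $\rho$ is found by examining the corners of the regions. We show that every retained block satisfies the single inequality \eqref{eq:budget}. Its rearrangement \eqref{eq:simplex} has three terms, whose coefficients are denominators in the definition of $\rho$. The rate follows by comparing coefficients.
\end{itemize}

Sections \ref{sec:setup}--\ref{sec:estimator} describe the model, the wavelet coordinates and the estimator. Section \ref{sec:rates} states the theorem and proves it from two lemmas, and Section \ref{sec:conclusions} concludes. The short proofs of the auxiliary statements are given in full in the appendices.

\subsection{Related Work}

\paragraph{Operator learning}
The theorem and the estimator are due to Chen and Sanz-Alonso \cite{CS}, and theirs is the only earlier proof we know. We keep three of its ideas: distinguishing discarded entries, omitted variables and noise; bounding a sparse block by its largest entry and its row and column counts; and adding the squared norms of the blocks. Their later paper \cite{CS2} finds minimax rates for general bounded operators between Sobolev spaces. It concerns a different estimator and a different rate, and does not use the spatial sparsity of PDOs.

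\paragraph{Wavelet methods and least squares}
Wavelet compression of operators goes back to \cite{BCR}. The estimates in Proposition \ref{prop:basic} are standard and we reproduce the usual arguments; see \cite{Dahmen,DHS,HHKS,Stevenson}. The formula behind Lemma \ref{lem:ols} is that of Frisch, Waugh and Lovell \cite{FW,Lovell}, and the $\chi^2$ law of the residual belongs to classical Wishart theory \cite[Section 3.2]{Muirhead}. Coordinatewise analysis of least squares is also familiar in high-dimensional statistics; see, e.g., \cite{LBE}. Our contribution is to show that these tools, together with \eqref{eq:budget}, suffice for the full theorem.

\subsection{Notation}

We work on a smooth, closed, connected, orientable Riemannian manifold $\mcM$ of dimension $n$, with Sobolev spaces $H^\alpha$ and duality pairing $\langle\cdot,\cdot\rangle$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the model, the wavelets and the fixed parameters, but not on $N$, $\delta$ or wavelet indices. We write $c_+:=\max\{c,0\}$, and $\sd(X):=(\E X^2)^{1/2}$ for a centered random variable $X$. The Euclidean norm is $\|\cdot\|_2$, and $\|\cdot\|$ is the induced matrix norm. For a matrix $\bfG$ divided into blocks $\bfG_{j,j'}$, the Cauchy--Schwarz inequality gives
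\begin{equation}\label{eq:schur}
\|\bfG\|^2\le\Big(\sup_{\lambda}\sum_{\lambda'}|\bfG_{\lambda,\lambda'}|\Big)\Big(\sup_{\lambda'}\sum_{\lambda}|\bfG_{\lambda,\lambda'}|\Big),
\qquad
\|\bfG\|^2\le\sum_{j,j'}\|\bfG_{j,j'}\|^2 .
\end{equation}
The first bound is the Schur test.

\section{Problem Setup}\label{sec:setup}

\subsection{Pseudo-Differential Operators}

Let $\OPS^r$ be the class of PDOs on $\mcM$ whose local symbols lie in the H\"ormander class $S^r_{1,0}$. We need two facts about an operator in $\OPS^r$; see \cite[Chapter VI]{Stein} and, for manifolds, \cite{HHKS}.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item It is bounded from $H^\alpha$ to $H^{\alpha-r}$ for every $\alpha\in\R$.
\item Its Schwartz kernel is smooth off the diagonal. If $k\ge0$ is an integer with $n+r+k>0$, then the derivatives of the kernel of order at most $k$ at $(x,y)$ are $O(\dist(x,y)^{-(n+r+k)})$.
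\end{enumerate}

\subsection{Operator Learning}

We fix $t'\ge t>r/2$ and estimate $\mcA$ in the norm $\|\cdot\|_{H^t\to H^{-t'}}$ from the data \eqref{eq:model}.

\begin{assumption}[Operator, inputs, and noise]\label{ass:model}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The operator $\mcA\in\OPS^r$ is self-adjoint.
\item The $u_i$ are i.i.d.\ centered Gaussian with covariance $\mcC_u\in\OPS^{-2r_1}$, where $r_1>n/2+r_+$ and $\langle\mcC_uv,v\rangle\gtrsim\|v\|_{H^{-r_1}}^2$ for all $v\in H^{-r_1}$.
\item The $w_i$ are i.i.d.\ centered Gaussian, independent of the inputs, with covariance $\mcC_w\in\OPS^{-2r_2}$, where $r_2>n/2$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption 2.1]{CS} without the coercivity of $\mcA$ and $\mcC_w$, which we will not need.

\section{Wavelet--Matrix Formulation}\label{sec:wavelets}

\subsection{Biorthogonal Wavelets}

As in \cite{CS}, let $\{\psi_\lambda\}$ and $\{\wt\psi_\lambda\}$ be $L^2$-normalized biorthogonal wavelet bases with regularities $\gamma,\wt\gamma$ and approximation orders $d,\wt d$. Each index $\lambda$ has a level $|\lambda|\ge j_0\ge0$, and matrices are divided into blocks by level. Let $S_\lambda$ be the convex hull of the support of $\psi_\lambda$, and let $\bfD^\alpha:=\mathrm{diag}(2^{\alpha|\lambda|})$. Such bases have the following standard properties \cite{Dahmen,DHS,HHKS}.
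\begin{enumerate}[label=(W\arabic*),leftmargin=3em]
\item \emph{Locality.} We have $\mathrm{diam}\,S_\lambda\lesssim2^{-|\lambda|}$, and a ball of radius $R\ge2^{-j}$ meets $O((2^jR)^n)$ of the sets $S_\lambda$ with $|\lambda|=j$.
\item \emph{Cancellation.} If $v$ is smooth near $S_\lambda$, then $|\langle v,\psi_\lambda\rangle|\lesssim2^{-|\lambda|(\wt d+n/2)}\|v\|_{C^{\wt d}(S_\lambda)}$. (With the full $C^{\wt d}$ norm on the right, this also holds at the coarsest level.)
\item \emph{Norm equivalence.} For $\alpha\in(-\wt\gamma,\gamma)$, the two systems are bases of $H^\alpha$ and $H^{-\alpha}$ respectively, and
\[
\Big\|\sum_\lambda c_\lambda\psi_\lambda\Big\|_{H^\alpha}\asymp\|\bfD^\alpha c\|_2,\qquad
\Big\|\sum_\lambda c_\lambda\wt\psi_\lambda\Big\|_{H^{-\alpha}}\asymp\|\bfD^{-\alpha}c\|_2 .
\]
\end{enumerate}

For a pair of indices $(\lambda,\lambda')$, or for the block containing it, we always write
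\[
j:=|\lambda|,\qquad j':=|\lambda'|,\qquad \ell:=\min\{j,j'\},\qquad h:=|j-j'|.
\]
Since $\mcM$ is bounded, (W1) gives, for fixed $\lambda'$ and $j$,
\begin{equation}\label{eq:count}
\#\{\lambda:\ |\lambda|=j,\ \dist(S_\lambda,S_{\lambda'})\le\tau\}\lesssim\big(2^j\min\{\tau,1\}\big)^n\qquad\text{if }\tau\ge2^{-\ell}.
\end{equation}
The next assumption is \cite[Assumption 3.1]{CS}, written for $t\le t'$.

\begin{assumption}[Wavelets]\label{ass:wavelets}
The numbers $r/2$, $r_1$, $-r_2$, $t$, $t'$ lie in $(-\wt\gamma,\gamma)$. Moreover $d>t'$, $\wt d>-n/2-r/2$, and a parameter $\sigma$ is fixed with
\begin{align*}
\sigma&<\min\Big\{\gamma-\frac r2,\ \wt\gamma+\frac r2,\ \wt d+\frac n2+\frac r2\Big\},\\
\sigma&>\max\Big\{\frac n2+t'-\frac r2,\ \frac{3n}2-t+\frac r2,\ \frac{t'+\max\{t',r_1\}-r}{\min\{t',r_1\}+t-r}\,n\Big\}.
\end{align*}
\end{assumption}

\subsection{The Normalized Matrix Model}

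A shift of the parameters removes the order $r$ from the problem. Put
\begin{gather*}
p:=t-\tfrac r2,\qquad p':=t'-\tfrac r2,\qquad s:=p+p'=t+t'-r,\\
q_1:=r_1-\tfrac r2,\qquad q_2:=r_2+\tfrac r2,\qquad m:=\wt d+\tfrac r2,\qquad\theta:=\sigma-\tfrac n2,\qquad \wt p:=\max\{p',q_1\}.
\end{gather*}
In these terms, our assumptions give
\begin{equation}\label{eq:params}
m>\theta>p'\ge p>0,\qquad q_1>\frac n2,\qquad\theta+p>n,\qquad\frac{n(p'+\wt p\,)}{\sigma}<p+\min\{p',q_1\}.
\end{equation}
Define the symmetric matrices $\bfA_{\lambda,\lambda'}:=\langle\mcA\psi_{\lambda'},\psi_\lambda\rangle$ and $\bfB:=\bfD^{-r/2}\bfA\bfD^{-r/2}$. For one observation $f=\mcA u+w$, set
\[
x_\lambda:=2^{|\lambda|r/2}\langle u,\wt\psi_\lambda\rangle,\qquad
y_\lambda:=2^{-|\lambda|r/2}\langle f,\psi_\lambda\rangle,\qquad
\xi_\lambda:=2^{-|\lambda|r/2}\langle w,\psi_\lambda\rangle .
\]
The following standard facts are proved in Appendix \ref{app:basic}.

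\begin{proposition}[Properties of $\bfB$, $x$, $\xi$]\label{prop:basic}
Under Assumptions \ref{ass:model} and \ref{ass:wavelets}:
\begin{enumerate}[label=(\roman*)]
\item $\|\bfB_{j,j'}\|\lesssim2^{-\sigma h}$.
\item For $\tau\ge2^{-\ell}$, the part of $\bfB_{j,j'}$ on which $\dist(S_\lambda,S_{\lambda'})>\tau$ has norm $O(2^{-(j+j')m}\tau^{-2m})$.
\item $\sd(\sum_\lambda c_\lambda x_\lambda)\asymp\|\bfD^{-q_1}c\|_2$ and $\sd(\xi_\lambda)\lesssim2^{-q_2|\lambda|}$. Moreover, with convergence in mean square,
\[
y_{\lambda'}=\sum_\lambda\bfB_{\lambda,\lambda'}x_\lambda+\xi_{\lambda'} .
\]
\end{enumerate}
\end{proposition}

\section{Construction of the Estimator}\label{sec:estimator}

We recall the two stages of the estimator of \cite[Section 4]{CS}, and rewrite its support in a form suited to the proof.

\subsection{First Stage: Truncation and Compression}

\begin{definition}[{\cite[Definition 4.2]{CS}}]\label{def:support}
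Fix $a>1$. The set $\supp(J,t,t')$ consists of the pairs $(\lambda,\lambda')$ with $j,j'\le J$ such that
\begin{gather*}
(\theta+p')j\le sJ+(\theta-p)j',\qquad(\theta+p)j'\le sJ+(\theta-p')j,\\
\dist(S_\lambda,S_{\lambda'})\le\tau_{jj'}:=a\max\Big\{2^{-\ell},\ 2^{(sJ-jt'-j't-(j+j')\wt d\,)/(2\wt d+r)}\Big\}.
\end{gather*}
\end{definition}

These conditions involve $(J,t,t')$ only through
\[
g=g(j,j'):=p'(J-j)+p(J-j').
\]
Indeed, the first two say that $\pm\theta(j-j')\le g$, and the last exponent equals $(g-(2\ell+h)m)/(2m)$. A pair with $j,j'\le J$ is therefore retained if and only if
\begin{equation}\label{eq:support}
\theta h\le g\qquad\text{and}\qquad\dist(S_\lambda,S_{\lambda'})\le\tau_{jj'}=a\,2^{-\ell+(g-mh)_+/(2m)}.
\end{equation}

\subsection{Second Stage: Estimation}

The entries in $\mcT:=\supp(J,t,t')$ are estimated by regression on the set
\begin{equation}\label{eq:Jtilde}
\wt\mcT:=\supp\big(\wt J,t',\max\{t',r_1\}\big),\qquad
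\wt J:=\Big\lceil\frac{s+\varepsilon_1}{p+\min\{p',q_1\}}\,J\Big\rceil,\qquad
\varepsilon_1:=\frac{ns}{\theta+p}.
\end{equation}
Note that $\wt J\ge J$, and that $0<\varepsilon_1<s$ by \eqref{eq:params}. The set $\wt\mcT$ is described by \eqref{eq:support} for $j,j'\le\wt J$, with $g$ replaced by
\[
\wt g(j,j'):=\wt p\,(\wt J-j)+p'(\wt J-j').
\]
For $j,j'\le J$ we have $\wt g(j,j')\ge p'(2J-j-j')\ge\max\{g(j,j'),g(j',j)\}$. Increasing $g$ only relaxes \eqref{eq:support}, so
\begin{equation}\label{eq:inclusion}
(\lambda,\lambda')\in\mcT\quad\Longrightarrow\quad(\lambda,\lambda')\in\wt\mcT\ \text{ and }\ (\lambda',\lambda)\in\wt\mcT .
\end{equation}

\begin{definition}[The estimator of \cite{CS}]\label{def:estimator}
For $|\lambda'|\le J$, let $\Omega_{\lambda'}:=\{\lambda:(\lambda,\lambda')\in\wt\mcT\}$, and let $(\wh\bfA^{(1)}_{\lambda,\lambda'})_{\lambda\in\Omega_{\lambda'}}$ be the vector $c$ that minimizes
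\[
\sum_{i=1}^N\Big(\langle f_i,\psi_{\lambda'}\rangle-\sum_{\lambda\in\Omega_{\lambda'}}c_\lambda\langle u_i,\wt\psi_\lambda\rangle\Big)^2 .
\]
For $(\lambda,\lambda')\in\mcT$, let $\wh\bfA_{\lambda,\lambda'}$ be $\wh\bfA^{(1)}_{\lambda,\lambda'}$ if $j\le j'$, and $\wh\bfA^{(1)}_{\lambda',\lambda}$ if $j>j'$. All other entries of $\wh\bfA$ are zero. The estimator is
\[
\wh\mcA:=\sum_{(\lambda,\lambda')\in\mcT}\wh\bfA_{\lambda,\lambda'}\,\wt\psi_\lambda\otimes\wt\psi_{\lambda'} .
\]
\end{definition}

Least squares commutes with rescaling of the variables. Thus each entry of $\wh\bfB:=\bfD^{-r/2}\wh\bfA\bfD^{-r/2}$ in $\mcT$ is one coefficient in the regression of some $y_\mu$ on $(x_\nu)_{\nu\in\Omega_\mu}$. On either side of the diagonal, \emph{the response has level $\ell+h$ and the regressor in question has level $\ell$}. Since $\bfB$ is symmetric, the true value of this coefficient is the corresponding entry of $\bfB$.

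\section{Convergence Rate for Operator Learning}\label{sec:rates}

\subsection{Main Result}

\begin{theorem}[{\cite[Theorem 5.1]{CS}}]\label{thm:main}
Let Assumptions \ref{ass:model} and \ref{ass:wavelets} hold, with $t'\ge t>r/2$. Put
\begin{equation}\label{eq:rho}
\begin{split}
\rho:=2\max\bigg\{&\frac{-t-r_2+n/2}{\sigma-n/2+t-r/2},\ \frac{-t'-r_2+n/2}{\sigma-n/2+t'-r/2},\\
&\frac{-t-t'+r_1-r_2+n}{t+t'+2\wt d},\ \frac{-t-t'+r_1-r_2}{t+t'-r},\ 0\bigg\},
\end{split}
\end{equation}
and let $\wh\mcA$ be the estimator of Definition \ref{def:estimator} with $J:=\big\lceil\frac{\log_2N}{(2+\rho)(t+t'-r)}\big\rceil$. There is a constant $C$ such that, if $\delta\in(0,1)$ and $N\ge C\log(2/\delta)$, then $\wh\mcA$ is almost surely well defined and, with probability at least $1-\delta$,
\[
\|\wh\mcA-\mcA\|_{H^t\to H^{-t'}}\lesssim N^{-\frac1{2+\rho}}\sqrt{\log\Big(\frac N\delta\Big)}\,\log N .
\]
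\end{theorem}

\begin{remark}[On the sample size]
The condition is written $N\gtrsim\log(1/\delta)$ in \cite{CS}, where the proof also takes $N$ sufficiently large. Writing $\log(2/\delta)$ expresses both requirements. Some lower bound on $N$ is necessary, since the right-hand side vanishes at $N=1$.
\end{remark}

\begin{remark}[On the range of $\sigma$]
The support inclusion in \cite[Lemma B.1]{CS}, when applied to $\wt\mcT$, has the hypothesis $\theta>\wt p$. This does not follow from Assumption \ref{ass:wavelets}: take $n=t=t'=1$, $r=0$, $r_1=10$ and $\sigma=6$. The proof below does not use this hypothesis, so it covers the whole stated range.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

The proof uses two lemmas, which are stated at the end of this subsection and proved in Appendix \ref{app:lemmas}. Lemma \ref{lem:block} describes what is discarded and what is retained in one block. Lemma \ref{lem:ols} bounds the error in one regression coefficient.

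\begin{proof}[Proof of Theorem \ref{thm:main}]
By (W3), $\|\wh\mcA-\mcA\|_{H^t\to H^{-t'}}\asymp\|\bfE\|$, where
\[
\bfE:=\bfD^{-t'}(\wh\bfA-\bfA)\bfD^{-t}=\bfD^{-p'}(\wh\bfB-\bfB)\bfD^{-p}.
\]
The block $(j,j')$ carries the weight $2^{-(p'j+pj')}$, and $p\le p'$ gives
\begin{equation}\label{eq:weight}
sJ-g=p'j+pj'\ge s\ell+ph .
\end{equation}
The choices of $J$ and $\wt J$ give
\begin{equation}\label{eq:J}
2^{(2+\rho)sJ}\asymp N,\qquad\wt J\asymp J\asymp\log N,\qquad(p+\min\{p',q_1\})\wt J=(s+\varepsilon_1)J+O(1).
\end{equation}
Put $L:=\log(4|\mcT|/\delta)$. Since $|\mcT|\lesssim2^{2nJ}$, for $C$ large we have $1\le L\lesssim\log(N/\delta)$ and $L\le N/8$.

\medskip\noindent\textbf{Step 1: Each regression has at most $N/2$ regressors.}
Fix $\lambda'$ and apply Lemma \ref{lem:block} (ii) to $\wt\mcT$. A level $j$ that meets $\Omega_{\lambda'}$ contributes $O(2^{nb})$ indices, where $b:=z+j-\ell$ satisfies
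\[
b\le j,\qquad\theta b\le\theta h+2mz\le\wt g(j,j')\le(p'+\wt p\,)\wt J-\wt p\,j .
\]
As $\wt p>n/2$, this gives $\sigma b=\theta b+nb/2\le(p'+\wt p\,)\wt J$. By the last relations in \eqref{eq:params} and \eqref{eq:J}, $nb\le(s+\varepsilon_1)J+O(1)$. Hence $|\Omega_{\lambda'}|\lesssim J2^{(s+\varepsilon_1)J}$, which is $o(N)$ because $\varepsilon_1<s$ and $2^{2sJ}\lesssim N$. So $|\Omega_{\lambda'}|\le N/2$ for $C$ large.

\medskip\noindent\textbf{Step 2: One entry.}
The regression of $y_{\lambda'}$ omits the term $\eta_{\lambda'}:=\sum_{\lambda\notin\Omega_{\lambda'}}\bfB_{\lambda,\lambda'}x_\lambda$. For $j\le\wt J$, the level-$j$ coefficients of this sum have Euclidean norm $O(2^{-\wt g(j,j')})$ by Lemma \ref{lem:block} (i), and $\wt g(j,j')\ge q_1(\wt J-j)+p(\wt J-j')$. For $j>\wt J$, they have norm $O(2^{-\sigma(j-j')})$ by Proposition \ref{prop:basic} (i), and $\sigma(j-j')\ge p(\wt J-j')$. Proposition \ref{prop:basic} (iii) now gives
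\[
\sd(\eta_{\lambda'})^2\lesssim2^{-2p(\wt J-j')}\sum_{j\ge j_0}2^{-2q_1\max\{j,\wt J\}}\lesssim J\,2^{2pj'-2(p+q_1)\wt J}.
\]
It also shows that a regressor of level $\ell$ is at distance $\gtrsim2^{-q_1\ell}$, in the norm $\sd$, from the span of the others.

Apply Lemma \ref{lem:ols} to each entry in $\mcT$, recalling that its response has level $\ell+h$. By a union bound, with probability at least $1-\delta$, every $(\lambda,\lambda')\in\mcT$ satisfies
\[
|\wh\bfB_{\lambda,\lambda'}-\bfB_{\lambda,\lambda'}|\lesssim2^{q_1\ell}\Big(\sqrt J\,2^{p(\ell+h)-(p+q_1)\wt J}+2^{-q_2(\ell+h)}\sqrt{L/N}\Big).
\]
We work on this event from now on. Multiply by the weight, which is at most $2^{-s\ell-ph}$ by \eqref{eq:weight}. The exponent in the first term becomes $(q_1-p')\ell-(p+q_1)\wt J$, and this is at most $-(p+\min\{p',q_1\})\wt J$ since $0\le\ell\le\wt J$. With $\kappa:=q_1-q_2-s=r_1-r_2-t-t'$, we obtain
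\begin{equation}\label{eq:entry}
|\bfE_{\lambda,\lambda'}|\lesssim\sqrt J\,2^{-(s+\varepsilon_1)J}+2^{\kappa\ell-(p+q_2)h}\sqrt{L/N},\qquad(\lambda,\lambda')\in\mcT .
\end{equation}

\medskip\noindent\textbf{Step 3: One block.}
Let $j,j'\le J$. By Lemma \ref{lem:block} (i) and \eqref{eq:weight}, the part of $\bfE_{j,j'}$ outside $\mcT$ has norm $O(2^{g-sJ}2^{-g})=O(2^{-sJ})$.

Suppose that the block meets $\mcT$, and take $z\in[0,\ell]$ from Lemma \ref{lem:block} (ii). By the Schur test, the norm of the part inside $\mcT$ is $O(2^{n(z+h/2)})$ times the right-hand side of \eqref{eq:entry}. Combining \eqref{eq:budget} with \eqref{eq:weight} gives
\begin{equation}\label{eq:simplex}
s\,(\ell-z)+(s+2m)\,z+(\theta+p)\,h\le sJ,
\end{equation}
where all three terms are nonnegative. This inequality handles both terms of \eqref{eq:entry}.

For the first term, $s+2m\ge2(\theta+p)$, so \eqref{eq:simplex} gives $n(z+h/2)\le\varepsilon_1J/2$. For the second, the fourth, third and first entries of the maximum in \eqref{eq:rho} say that
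\[
\kappa\le\frac\rho2\,s,\qquad\kappa+n\le\frac\rho2\,(s+2m),\qquad\frac n2-p-q_2\le\frac\rho2\,(\theta+p).
\]
Comparing coefficients with \eqref{eq:simplex}, and using $\rho\ge0$,
\[
n\Big(z+\frac h2\Big)+\kappa\ell-(p+q_2)h=\kappa(\ell-z)+(\kappa+n)z+\Big(\frac n2-p-q_2\Big)h\le\frac\rho2\,sJ .
\]
By \eqref{eq:J}, every block with $j,j'\le J$ therefore satisfies
\[
\|\bfE_{j,j'}\|\lesssim2^{-sJ}+\sqrt J\,2^{-(s+\varepsilon_1/2)J}+2^{\rho sJ/2}\sqrt{L/N}\lesssim\sqrt L\,2^{-sJ}.
\]

\medskip\noindent\textbf{Step 4: Summation.}
If $\max\{j,j'\}>J$, then $\wh\bfB_{j,j'}=0$. Proposition \ref{prop:basic} (i) and $\sigma>p'$ give $\|\bfE_{j,j'}\|\lesssim2^{-s\ell-ph-\sigma h}\le2^{-s\max\{j,j'\}}$. By \eqref{eq:schur},
\[
\|\bfE\|^2\lesssim J^2L\,2^{-2sJ}+\sum_{i>J}i\,2^{-2si}\lesssim J^2L\,2^{-2sJ}.
\]
Since $J\lesssim\log N$, $L\lesssim\log(N/\delta)$ and $2^{-sJ}\le N^{-1/(2+\rho)}$, the theorem follows.
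\end{proof}

We now state the two lemmas used above.

\begin{lemma}[One block of the compression pattern]\label{lem:block}
Let $j,j'\le J$ and $g=g(j,j')$.
\begin{enumerate}[label=(\roman*)]
\item The part of $\bfB_{j,j'}$ outside $\mcT$ has norm $O(2^{-g})$.
\item If the block meets $\mcT$, there is a number $z\in[0,\ell]$ with
\begin{equation}\label{eq:budget}
\theta h+2mz\le g
\end{equation}
such that $\mcT$ contains $O(2^{n(z+j-\ell)})$ entries of each column of the block and $O(2^{n(z+j'-\ell)})$ entries of each row.
\end{enumerate}
The same statements hold with $(\wt\mcT,\wt J,\wt g)$ in place of $(\mcT,J,g)$.
\end{lemma}

\begin{lemma}[One least-squares coefficient]\label{lem:ols}
Let $(x_1,\dots,x_k,\eta)$ be a centered Gaussian vector with $x_1,\dots,x_k$ linearly independent, and let $\xi$ be a centered Gaussian variable independent of it. For $\beta\in\R^k$, put
\[
y:=\sum_{i=1}^k\beta_ix_i+\eta+\xi,\qquad v:=\min_{c}\,\sd\Big(x_1-\sum_{i=2}^kc_ix_i\Big).
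\]
Let $\wh\beta$ be the least-squares coefficients of $y$ on $x_1,\dots,x_k$, computed from $N\ge2k$ independent samples. Then $\wh\beta$ is almost surely unique and, for $0<L\le N/8$, with probability at least $1-4e^{-L}$,
\[
|\wh\beta_1-\beta_1|\le\frac6v\Big(\sd(\eta)+\sd(\xi)\sqrt{L/N}\Big).
\]
\end{lemma}

\section{Conclusions, Discussion, and Future Directions}\label{sec:conclusions}

We have derived the learning rate of Chen and Sanz-Alonso from a bound on one regression coefficient and a linear inequality for one block. Their results on computational cost and on the associated PDE solver are separate statements, which we have not revisited.

\paragraph{Other distributions}
Gaussianity enters only through Lemma \ref{lem:ols}. To treat other inputs with the same covariance, the main task would be to bound from below the distance from one column of the design matrix to the span of the others.

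\paragraph{Logarithmic factors}
The factor $\log N$ comes from giving all $O(J^2)$ blocks the same bound, and the factor $\sqrt{\log(N/\delta)}$ comes from the union bound over entries. We have not tried to decide when either can be removed.

\appendix

\section{Auxiliary Materials for Section \ref{sec:wavelets}}\label{app:basic}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
(i) By symmetry, assume $j\ge j'$. Let $v=\sum_{|\lambda|=j}c_\lambda\psi_\lambda$ and $v'=\sum_{|\lambda'|=j'}c'_{\lambda'}\psi_{\lambda'}$. Since $r/2\pm\sigma\in(-\wt\gamma,\gamma)$, (P1) and (W3) give
\[
|\langle\mcA v',v\rangle|\lesssim\|v'\|_{H^{r/2+\sigma}}\|v\|_{H^{r/2-\sigma}}\asymp2^{(j+j')r/2-\sigma h}\|c\|_2\|c'\|_2 .
\]

(ii) Apply (W2) in each variable of the kernel of $\mcA$, and use (P2) with $k=2\wt d$. For disjoint $S_\lambda$ and $S_{\lambda'}$, this yields
\[
|\bfB_{\lambda,\lambda'}|\lesssim2^{-(j+j')(m+n/2)}\,\dist(S_\lambda,S_{\lambda'})^{-(n+2m)}.
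\]
For $i\ge0$, by \eqref{eq:count}, a column of the block has $O((2^{j+i}\tau)^n)$ entries whose distance lies in $(2^i\tau,2^{i+1}\tau]$. Summing over $i$ and using $m>0$, the absolute column sums are $O(2^{-(j+j')(m+n/2)}2^{jn}\tau^{-2m})$. The row sums obey the same bound with $2^{j'n}$ in place of $2^{jn}$. The Schur test gives the claim.

(iii) By (P1) and Assumption \ref{ass:model}, $\sd(\langle u,v\rangle)\asymp\|v\|_{H^{-r_1}}$ and $\sd(\langle w,v\rangle)\lesssim\|v\|_{H^{-r_2}}$. Take $v=\sum_\lambda c_\lambda2^{|\lambda|r/2}\wt\psi_\lambda$ in the first relation and $v=2^{-|\lambda|r/2}\psi_\lambda$ in the second, and apply (W3). This proves the two estimates; infinite sums are obtained as mean-square limits. Next, $\E\|x\|_2^2\lesssim\sum_j2^{(n-2q_1)j}<\infty$, so the expansion $u=\sum_\lambda\langle u,\wt\psi_\lambda\rangle\psi_\lambda$ converges in $H^{r/2}$ in mean square. Applying the functional $\langle\mcA\,\cdot\,,\psi_{\lambda'}\rangle$, which is bounded on $H^{r/2}$, and using the symmetry of $\bfB$ gives the formula for $y_{\lambda'}$.
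\end{proof}

\section{Auxiliary Materials for Section \ref{sec:rates}}\label{app:lemmas}

\subsection{Compression}

\begin{proof}[Proof of Lemma \ref{lem:block}]
The only property of the support that we use is \eqref{eq:support}, so the argument applies to both $\mcT$ and $\wt\mcT$.

(i) If $\theta h>g$, the whole block is discarded, and by Proposition \ref{prop:basic} (i) its norm is $\lesssim2^{-\sigma h}\le2^{-g}$. Otherwise the discarded entries are those at distance greater than $\tau_{jj'}$. Since $\tau_{jj'}\ge2^{-\ell}$ and $\tau_{jj'}^{2m}\ge2^{g-(j+j')m}$, Proposition \ref{prop:basic} (ii) gives the claim.

(ii) Let $z:=\min\{\ell,(g-mh)_+/(2m)\}$. The block meets the support, so $\theta h\le g$. Since also $\theta<m$,
\[
\theta h+2mz\le\max\{\theta h,\ g-(m-\theta)h\}\le g .
\]
Finally, $\min\{\tau_{jj'},1\}\le a2^{z-\ell}$, so the row and column counts follow from \eqref{eq:count}.
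\end{proof}

\subsection{Estimation}

\begin{proof}[Proof of Lemma \ref{lem:ols}]
Let $X_1,\dots,X_k,Y,H,\Xi\in\R^N$ hold the samples of $x_1,\dots,x_k,y,\eta,\xi$. The $X_i$ have a joint density and $k\le N$, so they are almost surely linearly independent and $\wh\beta$ is unique. Let $P$ be the orthogonal projection onto $\{X_2,\dots,X_k\}^\perp$, and put $R:=PX_1$. The residual $Y-\sum_i\wh\beta_iX_i$ is orthogonal to every $X_i$, hence to $R$. As $\langle R,X_1\rangle=\|R\|_2^2$ and $\langle R,X_i\rangle=0$ for $i\ge2$, we obtain the Frisch--Waugh--Lovell formula $\wh\beta_1-\beta_1=\langle R,H+\Xi\rangle/\|R\|_2^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fwl}
|\wh\beta_1-\beta_1|\le\frac{\|H\|_2+|G|}{\|R\|_2},\qquad G:=\frac{\langle R,\Xi\rangle}{\|R\|_2}.
\end{equation}

Each of the three quantities on the right has an explicit law. First, $\|H\|_2^2\sim\sd(\eta)^2\chi^2_N$. Second, $\Xi$ is independent of $R$, so $G\sim\mathcal N(0,\sd(\xi)^2)$. Third, $x_1$ is a linear combination of $x_2,\dots,x_k$ plus an independent $\mathcal N(0,v^2)$ variable. Hence $R=vPZ$, with $Z$ standard Gaussian and independent of $P$, and $\|R\|_2^2\sim v^2\chi^2_{N-k+1}$.

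The Chernoff bound shows that each of the events $\{\chi^2_\nu\ge4\nu\}$ and $\{\chi^2_\nu\le\nu/4\}$ has probability at most $(ce^{1-c})^{\nu/2}\le e^{-\nu/4}$, with $c=4$ and $c=1/4$ respectively. For $\nu\ge N/2$ this is at most $e^{-L}$. Together with the Gaussian tail bound, it follows that with probability at least $1-4e^{-L}$,
\[
\|H\|_2\le2\sqrt N\,\sd(\eta),\qquad|G|\le\sqrt{2L}\,\sd(\xi),\qquad\|R\|_2\ge v\sqrt{N/8}.
\]
Substituting into \eqref{eq:fwl} completes the proof.
\end{proof}

\end{document}
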